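# Degrees of Hodge bundles from Picard–Fuchs exponents: a proof by one shearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alim, Beck and Fredrickson expressed the degrees of the extended Hodge bundles of a variation of Hodge structure with a cyclic vector in terms of the exponents of its Picard–Fuchs equation. We give a short proof that never solves the equation. One diagonal change of basis computes all the local orders, and the same argument applies at every point of the curve. The proof also gives the parabolic degrees with no restriction on the exponents, and it corrects a double count in the printed formula.

## 1. Introduction

### The theorem

Let $C$ be a compact connected Riemann surface of genus $g$, with canonical bundle $K$, and let $D\subset C$ be finite. Let $V$ be a holomorphic bundle of rank $r$ on $C$ with a logarithmic connection $\nabla\colon V\to V\otimes K(D)$. Assume that the eigenvalues of all residues lie in $[0,1)$, so that $V$ is Deligne's canonical extension of $V|_{C\setminus D}$.

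For a local coordinate $z$, write $\partial=\nabla_{d/dz}$ and $\theta=z\partial$. A meromorphic section $\omega$ of $V$ is *cyclic at $u$* if $u\notin D$ and $\omega,\partial\omega,\dots,\partial^{r-1}\omega$ is a holomorphic frame near $u$. Fix an $\omega$ that is cyclic outside a finite set $S\supset D$.

Let $G_k\subset V$ be the rank $k$ subbundle generically spanned by $\omega,\dots,\partial^{k-1}\omega$. It exists because a saturated subsheaf of a bundle on a curve is a subbundle. Define the line bundles
$$E^k=G_{k+1}/G_k,\qquad 0\le k\le r-1.$$

If $z$ is centred at $u\in C$, the Picard–Fuchs equation at $u$ is the relation
$$\theta^r\omega+b_{r-1}\theta^{r-1}\omega+\dots+b_0\,\omega=0. \tag{1}$$
The *exponents* $\mu_1^u\le\dots\le\mu_r^u$ are the roots of the indicial polynomial
$$X^r+b_{r-1}(0)X^{r-1}+\dots+b_0(0).$$
The proof will show that the $b_j$ are holomorphic and that these roots are real.

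**Theorem.** *For $0\le k\le r-1$,*
$$\deg E^k=\sum_{u\in S}\lfloor\mu_{k+1}^u\rfloor-k\,\bigl(|S|+2g-2\bigr). \tag{2}$$

Suppose that $V$ extends a polarizable integral variation of Hodge structure of weight $w=r-1$ and that $\omega$ lies in $F^w$. Then $E^k$ is the extended Hodge bundle $\widehat E^{w-k,k}$, and (2) is the main theorem of Alim–Beck–Fredrickson [ABF, Theorem 4.9].

One correction to their statement is needed. The printed formula counts a point of $D$ twice if it is an apparent singularity. It agrees with (2) when there is no such point, and otherwise it is false for $k\ge1$. Section 4 gives the translation and an example.

### Previous work

Bouw and Möller [BM, §2] computed the zeros of the Kodaira–Spencer map from the exponents in rank two. Eskin, Kontsevich, Möller and Zorich [EKMZ, Lemma 6.3] did so in rank four. Their lemma rests on the form of the local solutions, and it has separate cases for regular points, apparent singularities and true singularities. Doran, Harder and Thompson [DHT, Theorem 2.7] state it in arbitrary rank over $\mathbb P^1$, referring to [EKMZ]. For hypergeometric equations, Fougeron [Fo] computed parabolic degrees using middle convolution, extending work of Fedorov [Fe].

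The only proof of the general formula that I know is the one in [ABF]. It has three steps:

1. Compute $\deg E^0$ by expanding $\omega$ in a multivalued flat frame, using the Frobenius basis of solutions and the logarithm of the monodromy.
2. Import the Kodaira–Spencer lemma of [EKMZ, DHT].
3. Induct on $k$, keeping track of the different kinds of points.

### What is new

Here all three steps are replaced by one lemma about two block triangular matrices, proved in full in Section 2. Formula (2) is then the degree of the divisor of one explicit section. The proof uses no solutions of the differential equation, no monodromy, no case distinction and no induction on $k$. Repeated exponents, and exponents differing by integers, need no special treatment.

The Kodaira–Spencer lemma, which carried the main difficulty before, becomes a corollary. So does the formula for the parabolic degrees, without the hypothesis $\mu_r^u-\mu_1^u<1$ of [ABF, Corollary 4.11].

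The tools are classical. The section we use is the one behind the Plücker formulas [GH, Ch. 2, §4]. Shearing by a diagonal matrix of powers of $z$ is standard for regular singular equations; see [CC] for a treatment by lattices. For integral exponents, the same change of basis is used to describe opers with trivial or unipotent monodromy [Fr, §2], [FG, §2]. Our observation is that, if the powers of $z$ are taken to be the unknown vanishing orders, the sheared matrix determines those orders at once.

## 2. The local lemma

Let $\mathcal O=\mathbb C\{z\}$, and let $W$ be an $r$-dimensional vector space over $\mathcal O[z^{-1}]$. Let $\theta\colon W\to W$ be additive, with $\theta(fv)=zf'v+f\theta v$.

A *lattice* is the $\mathcal O$-span of a basis of $W$. If a lattice $\Lambda$ is $\theta$-stable, then $\theta$ induces a linear map on $\Lambda/z\Lambda$, called the *residue*.

Suppose that $\omega,\theta\omega,\dots,\theta^{r-1}\omega$ is a basis of $W$. Let $W_k$ be the span of its first $k$ members, so that $\theta W_k\subset W_{k+1}$ for $k<r$. For a lattice $\Lambda$, put
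$$\operatorname{gr}_k\Lambda=(\Lambda\cap W_{k+1})/(\Lambda\cap W_k).$$
This is a nonzero finitely generated $\mathcal O$-submodule of the line $W_{k+1}/W_k$. It is therefore generated by $z^{-n_k}[\theta^k\omega]$ for a unique integer $n_k=n_k(\Lambda)$. This integer is the order of $[\theta^k\omega]$ relative to $\operatorname{gr}_k\Lambda$.

**Lemma.** *Let $a\in\mathbb R$, and let $\Lambda$ be a $\theta$-stable lattice whose residue has all its eigenvalues in $[a,a+1)$. Then the coefficients of (1) are holomorphic, the exponents $\mu_1\le\dots\le\mu_r$ are real, and*
$$n_k=\lfloor\mu_{k+1}-a\rfloor\qquad(0\le k\le r-1).$$

*Proof.* Lift the generators $z^{-n_k}[\theta^k\omega]$ to elements $e_k\in\Lambda\cap W_{k+1}$. These form a basis of $\Lambda$. Put $f_k=z^{n_k}e_k$, so that
$$f_k\equiv\theta^k\omega\pmod{W_k}. \tag{3}$$
Write $\theta e_k=\sum_jA_{jk}e_j$ and $\theta f_k=\sum_jB_{jk}f_j$. The matrix $A$ is holomorphic, $A(0)$ is the residue of $\Lambda$, and the Leibniz rule gives
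$$B_{jk}=z^{\,n_k-n_j}A_{jk}+n_k\delta_{jk}. \tag{4}$$

*The matrix $B$ is holomorphic.* By (3), $\theta f_k\equiv f_{k+1}\pmod{W_{k+1}}$ for $k\le r-2$. So $B$ has ones on the subdiagonal and zeros below it. By (4), $A$ also has zeros below the subdiagonal, and
$$A_{k+1,k}=z^{\,n_{k+1}-n_k}. \tag{5}$$
Since $A$ is holomorphic, $n_0\le n_1\le\dots\le n_{r-1}$. Now (4) shows that the remaining entries $B_{jk}$, $j\le k$, are holomorphic.

*The eigenvalues of $B(0)$ are the exponents.* The lattice $M=\bigoplus_k\mathcal Of_k$ is $\theta$-stable and contains $f_0=\omega$, so it contains every $\theta^k\omega$. By (3), the vectors $\omega,\dots,\theta^{r-1}\omega$ are obtained from the $f_k$ by a unitriangular matrix, so they are a basis of $M$. In this basis the matrix of $\theta$ is the companion matrix of (1). Hence the $b_j$ are holomorphic, and the characteristic polynomial of the residue $B(0)$ of $M$ is the indicial polynomial.

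*Comparison of $A(0)$ and $B(0)$.* Group the indices $k$ into consecutive blocks according to the value of $n_k$. By (5), $A(0)$ is block upper triangular. Its diagonal block $A_n$, indexed by $\{k:n_k=n\}$, therefore has its eigenvalues in $[a,a+1)$. By (4), $B(0)$ is block lower triangular, with diagonal blocks $A_n+nI$.

Thus the exponents are real, and for each integer $n$ exactly $\#\{k:n_k=n\}$ of them lie in $[a+n,a+n+1)$. The sequences $(n_k)$ and $(\lfloor\mu_{k+1}-a\rfloor)$ are nondecreasing and take each value equally often, so they are equal. ∎

For illustration, take $r=3$ and $(n_0,n_1,n_2)=(0,0,d)$ with $d>0$. The shearing moves the factor $z^d$ across the diagonal:
$$
A=\begin{pmatrix}A_{00}&A_{01}&A_{02}\\ 1&A_{11}&A_{12}\\ 0&z^d&A_{22}\end{pmatrix},
\qquad
B=\begin{pmatrix}A_{00}&A_{01}&z^dA_{02}\\ 1&A_{11}&z^dA_{12}\\ 0&1&A_{22}+d\end{pmatrix}.
$$

## 3. Proof of the Theorem

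For a meromorphic function $h$, the Leibniz rule gives $(h\partial)^k\omega\equiv h^k\partial^k\omega$ modulo lower derivatives of $\omega$. Hence
$$\sigma_k=[\partial^k\omega]\otimes dz^k=[\theta^k\omega]\otimes(dz/z)^k$$
does not depend on the coordinate. It is a nonzero meromorphic section of $E^k\otimes K^k$, with no zeros or poles outside $S$.

At any $u\in C$, apply the Lemma with $a=0$ to the stalk of $V$. (If $u\notin D$, the residue is zero.) This gives
$$\operatorname{ord}_u\sigma_k=\lfloor\mu^u_{k+1}\rfloor-k .$$
Summing over $S$, we obtain
$$\deg E^k+k(2g-2)=\sum_{u\in S}\bigl(\lfloor\mu^u_{k+1}\rfloor-k\bigr),$$
which is (2). ∎

## 4. Translation to the statement of Alim–Beck–Fredrickson

In [ABF], $\mathcal H$ is a polarizable integral variation of Hodge structure on $C\setminus D$, of rank $r$ and weight $w=r-1$. The section $\omega$ of $F^w$ is cyclic outside the set $D_\omega$ of its zeros and poles. The bundles in their theorem are $\widehat E^{w-k,k}=\widehat F^{w-k}/\widehat F^{w-k+1}$, where $\widehat F^p$ is the subbundle extending $F^p$ in Deligne's extension $\widehat{\mathcal H}$. By its definition, $\widehat{\mathcal H}$ has residue eigenvalues in $[0,1)$ [De, II.5.4].

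We take $V=\widehat{\mathcal H}$ and $S=\widehat D:=D\cup D_\omega$.

**The section is meromorphic on $C$.** This is implicit in [ABF], where the exponents at $u\in D$ are defined by taking the coefficients of (1) to be holomorphic. Indeed, let $P$ express the frame $(\theta^k\omega)$ in a holomorphic frame of $V$ near $u$. Then $zP'=PR-AP$, where the companion matrix $R$ and the matrix $A$ of $\theta$ are bounded. Gronwall's inequality along rays gives $\|P\|=O(|z|^{-c})$ for some $c$, so $P$ is meromorphic at $u$.

**The bundles agree.** Griffiths transversality gives $G_k\subset F^{r-k}$ and $G_{r-k}\subset F^k$ on $C\setminus D$. Since the weight is $r-1$, we have $F^{r-k}\cap\overline{F^k}=0$. Therefore
$$\operatorname{rk}F^{r-k}\le r-\operatorname{rk}F^k\le k .$$
So $G_k=F^{r-k}$ on $C\setminus D$, and $G_k=\widehat F^{r-k}$ on $C$ by continuity. Hence $E^k=\widehat E^{w-k,k}$.

**The formula.** The authors split $\widehat D=\widehat D_a\sqcup\widehat D_s$. Here $\widehat D_a=D_a\cup D_\omega$, where $D_a\subset D$ is the set of apparent singularities, and $\widehat D_s=D\setminus D_a$. Formula (2) becomes
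$$\deg\widehat E^{w-k,k}=\sum_{u\in\widehat D}\lfloor\mu_{k+1}^u\rfloor-k\bigl(|\widehat D_a|+|\widehat D_s|+2g-2\bigr). \tag{6}$$
The printed formula has $|D|$ in place of $|\widehat D_s|$. It is exactly (6) if $D_a=\emptyset$, or if $|D|$ is read as the number of true singularities. Read literally, it counts $D_a$ twice. The following example confirms that (6) is the right reading.

**Example.** The Legendre family with $\omega=dx/y$ has exponents $(0,0)$, $(0,0)$, $(\frac12,\frac12)$ at $0,1,\infty$. Pull it back by a double cover $\mathbb P^1\to\mathbb P^1$ branched over two other points. Let $D$ consist of the six preimages of $0,1,\infty$ and the two ramification points. The latter are apparent singularities with exponents $(0,2)$, and $D_\omega=\emptyset$.

Both formulas give $\deg E^0=0$. The residue theorem gives $\deg V=-\sum\operatorname{tr}\operatorname{Res}\nabla=-2$, so $\deg E^1=-2$. Formula (6) gives $4-(8-2)=-2$, while the printed formula gives $4-(2+8-2)=-4$.

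## 5. Two consequences

The connection induces Kodaira–Spencer maps $\varphi^k\colon E^k\to E^{k+1}\otimes K(D)$ for $0\le k\le r-2$. We first recover the lemma of [EKMZ, DHT], in every rank and genus.

**Corollary 1.** *The order of $\varphi^k$ at $u$ is $\lfloor\mu^u_{k+2}\rfloor-\lfloor\mu^u_{k+1}\rfloor$ if $u\in D$, and is one less than this if $u\notin D$.*

*Proof.* We have $\varphi^k[\theta^k\omega]=[\theta^{k+1}\omega]\otimes dz/z$. The Lemma gives the orders of the two classes. As a section of $K(D)$, the form $dz/z$ has order $0$ at $u$ if $u\in D$, and order $-1$ otherwise. ∎

For $0\le a<1$, let $V_u^{\ge a}$ be the sum of the generalized eigenspaces of the residue on the fibre $V_u$ with eigenvalues at least $a$. The induced *parabolic weight* of $E^k$ at $u$ is the largest $a$ for which $V_u^{\ge a}\cap(G_{k+1})_u$ maps onto $E^k_u$. It is zero for $u\notin D$. The parabolic degree is the degree plus the sum of the weights.

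**Corollary 2.** *The parabolic weight of $E^k$ at $u$ is the fractional part of $\mu_{k+1}^u$. Consequently*
$$\operatorname{pdeg}E^k=\sum_{u\in S}\mu^u_{k+1}-k\,\bigl(|S|+2g-2\bigr).$$

*Proof.* Let $\Lambda$ be the stalk of $V$ at $u$. Let $\Lambda^a\subset\Lambda$ be the $\theta$-stable lattice of germs whose value at $u$ lies in $V_u^{\ge a}$. Consider the exact sequence
$$0\to z\Lambda/z\Lambda^a\to\Lambda^a/z\Lambda^a\to\Lambda^a/z\Lambda\to0 .$$
Let $\alpha$ run over the residue eigenvalues of $\Lambda$. On the left term $\theta$ has the eigenvalues $\alpha+1$ with $\alpha<a$, and on the right term it has the eigenvalues $\alpha\ge a$. All of these lie in $[a,a+1)$, so the Lemma gives $n_k(\Lambda^a)=\lfloor\mu^u_{k+1}-a\rfloor$.

The space $V_u^{\ge a}\cap(G_{k+1})_u$ maps onto $E^k_u$ exactly when $\operatorname{gr}_k\Lambda^a=\operatorname{gr}_k\Lambda$. This means $\lfloor\mu^u_{k+1}-a\rfloor=\lfloor\mu^u_{k+1}\rfloor$, which holds exactly when $a$ is at most the fractional part of $\mu^u_{k+1}$. Adding the weights to (2) gives the formula. ∎

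For the mirror quintic, the exponents at $0,1,\infty$ are $(0,0,0,0)$, $(0,1,1,2)$ and $(\frac15,\frac25,\frac35,\frac45)$. We obtain the degrees $0,0,-1,-1$ and the parabolic degrees $\frac15,\frac25,-\frac25,-\frac15$, in agreement with [EKMZ] and [ABF].

**Remark.** The paper [ABF] also shows that the $tt^*$ connection is gauge equivalent to the Picard–Fuchs oper. This is independent of the degree formula. It follows from the standard scaling argument for Hodge bundles [Si, §4], which we record without any claim of novelty.

Write the smooth Gauss–Manin connection as $\nabla=\mathsf D+\varphi+\varphi^\dagger$, where the three terms change the Hodge index $q$ by $0$, $1$ and $-1$. Let $\gamma$ act on $\mathcal H^{w-q,q}$ by $\hbar^q$, for $\hbar\in\mathbb C^\times$. Then
$$\mathsf D+\hbar^{-1}\varphi+\hbar\varphi^\dagger=\gamma^{-1}\circ\nabla\circ\gamma.$$
In the frame $\gamma^{-1}(\hbar\partial)^k\omega$, $0\le k<r$, this connection is $d+\hbar^{-1}R\,dz$. Here $R$ is the companion matrix of the equation of $\omega$ written in powers of $\hbar\partial$.
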